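\documentclass[numbers=enddot,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ff}{\mathbf{f}}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A short proof of the Pelletier--Ressayre hidden symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textbf{Abstract.} We give a short proof of the symmetry of
Littlewood--Richardson coefficients that was conjectured by Pelletier and
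Ressayre and established by Grinberg, including Grinberg's explicit bijection.
It consists of one telescoping sum and one direct count of tableaux.

\textbf{MSC2010 Mathematics Subject Classifications:} 05E05.
\end{abstract}

\tableofcontents

\section*{***}

The \textit{Littlewood--Richardson coefficients} $c_{\lambda,\mu}^{\omega}$ are
the multiplicities in tensor products of irreducible representations of
$\operatorname{GL}_n$. Coquereaux and Zuber \cite{CoqZub14} showed that, for
$n=3$, dualizing one of the two factors leaves the multiset of multiplicities
unchanged. This fails for $n=4$, but Pelletier and Ressayre
\cite[Conjecture 1]{PelRes20} conjectured that it survives for all $n$ when the
dualized factor is ``near-rectangular''. Concretely, if
$\alpha=(a+b,a^{n-2},0)$ and $\beta=(a+b,b^{n-2},0)$, then for each partition
$\mu$ of length $\leq n$ there should be a bijection $\varphi$ with
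$c_{\alpha,\mu}^{\omega}=c_{\beta,\mu}^{\varphi(\omega)}$.

Grinberg \cite{Grinbe21} found a piecewise-linear formula for such a $\varphi$
and proved that it works. His proof, the only one for general $n$ that we know
of, has two halves. The first studies a birational involution over a semifield
by means of a lemma in eleven parts (four of which can be traded for a
monotonicity argument). The second develops Schur Laurent polynomials, a dual
Pieri rule and a determinantal formula for $s_{\alpha}$, in order to write
$c_{\alpha,\mu}^{\omega}$ as a difference of two cardinalities, and then matches
these cardinalities by a further bijection.

We prove the same theorem, with the same $\varphi$, in two short steps. First,
we write $\varphi$ in terms of the partial sums of $\omega-\mu-a$. Everything we
need to know about it then follows from a single telescoping sum (Lemma
\ref{lem.min}). Second, we list the tableaux that $c_{\alpha,\mu}^{\omega}$
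counts. They are indexed by the solutions of a small linear system (Proposition
\ref{prop.count}), and the system for $c_{\beta,\mu}^{\varphi(\omega)}$ turns
out to be the very same one. In particular, the proof is bijective.

The only result we quote is the Littlewood--Richardson rule. No lemma of
\cite{Grinbe21} is assumed, but the map $\varphi$, its invariants and the idea
of lifting minima to sums all come from that paper. Section
\ref{subsect.earlier} gives detailed credits.

\section{\label{sect.not}Notations}

Throughout, $n\geq2$ is a fixed integer and $\NN=\{0,1,2,\ldots\}$.

\begin{itemize}
\item Subscripts of $n$-tuples are read modulo $n$. For $v\in\ZZ^{n}$ and
$c\in\ZZ$, we put $|v|=v_{1}+\cdots+v_{n}$ and
$v+c=(v_{1}+c,\ldots,v_{n}+c)$.

\item For $c\in\ZZ$, we put $c^{+}=\max\{c,0\}$ and $c^{-}=\max\{-c,0\}$. For
$v\in\ZZ^{n}$, the tuples $v^{+}$ and $v^{-}$ are defined entrywise, so that
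$v=v^{+}-v^{-}$.

\item $\Par[n]$ is the set of weakly decreasing tuples in $\NN^{n}$, that is,
of partitions of length $\leq n$. Inside a tuple, $c^{k}$ stands for $k$ copies
of $c$.

\item The coefficients $c_{\lambda,\mu}^{\omega}$ are defined by the expansion
$s_{\lambda}s_{\mu}=\sum_{\omega}c_{\lambda,\mu}^{\omega}s_{\omega}$ of a
product of Schur functions. We put $c_{\lambda,\mu}^{\omega}=0$ if
$\omega\in\ZZ^{n}\setminus\Par[n]$.

\item A \emph{tableau} is a semistandard Young tableau with entries in
$\{1,\ldots,n\}$. Its \emph{weight} $\wt T\in\NN^{n}$ records how often each
entry occurs. We write $T_{\geq j}$ for the part of $T$ in columns
$j,j+1,\ldots$.

\item For $\mu\in\Par[n]$, a tableau $T$ is \emph{$\mu$-dominant} if
$\mu+\wt T_{\geq j}$ is weakly decreasing for every $j\geq1$.
\end{itemize}

We use the Littlewood--Richardson rule in the form proved in Stembridge's note
\cite{Stembr02} (see also \cite[\S 2.6]{GriRei}):

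\begin{theorem}[Littlewood--Richardson rule]
\label{thm.lr}For $\lambda,\mu\in\Par[n]$ and $\omega\in\ZZ^{n}$, the
coefficient $c_{\lambda,\mu}^{\omega}$ is the number of $\mu$-dominant tableaux
$T$ of shape $\lambda$ with $\mu+\wt T=\omega$.
\end{theorem}

(If $\omega$ is not a partition, then the case $j=1$ of $\mu$-dominance shows
that there is no such $T$, in agreement with our convention.)

\section{\label{sect.main}The theorem}

Here is the result to be proved; it is \cite[Theorem 2.3]{Grinbe21}.

\begin{theorem}
\label{thm.main}Let $a,b\in\NN$ and $\mu\in\Par[n]$. Put
$\alpha=(a+b,a^{n-2},0)$ and $\beta=(a+b,b^{n-2},0)$. Given
$\omega\in\ZZ^{n}$, put $\nu=\omega-a$ and
\begin{align*}
\tau_{j}&=\min_{0\leq k\leq n-1}\bigl((\nu_{j+1}+\cdots+\nu_{j+k})
+(\mu_{j+k+1}+\cdots+\mu_{j+n-1})\bigr)&&(j\in\ZZ),\\
\eta_{i}&=\mu_{i}+(\mu_{i-1}+\tau_{i-1})-(\nu_{i+1}+\tau_{i+1})
&&(1\leq i\leq n),
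\end{align*}
and let $\varphi(\omega)=\eta+b$. Then:

\begin{enumerate}
\item[\textbf{(a)}] The map $\varphi:\ZZ^{n}\rightarrow\ZZ^{n}$ is bijective.

\item[\textbf{(b)}] Every $\omega\in\ZZ^{n}$ satisfies
$c_{\alpha,\mu}^{\omega}=c_{\beta,\mu}^{\varphi(\omega)}$.
\end{enumerate}
\end{theorem}

\begin{example}
\label{exa.main}Take $n=3$, $a=3$, $b=2$, $\mu=(6,3,0)$ and $\omega=(8,7,2)$.
Then $\nu=(5,4,-1)$, $(\tau_{1},\tau_{2},\tau_{3})=(3,4,8)$ and
$\eta=(6,5,-1)$, whence $\varphi(\omega)=(8,7,1)$. The theorem asserts that
$c_{(5,3,0),(6,3,0)}^{(8,7,2)}=c_{(5,2,0),(6,3,0)}^{(8,7,1)}$. Both sides equal
$2$, as Example \ref{exa.count} will confirm.
\end{example}

\section{\label{sect.inv}A piecewise-linear involution}

\begin{definition}
\label{def.f}A \emph{walk with steps} $d\in\ZZ^{n}$ is a family of integers
$(S_{i})_{i\in\ZZ}$ such that $S_{i}-S_{i-1}=d_{i}$ for all $i\in\ZZ$. Given
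such a walk, we write
\[
S[i,j]=\min\{S_{i},S_{i+1},\ldots,S_{j}\}\quad(i\leq j)
\qquad\text{and}\qquad M_{i}=S[i,i+n-1].
\]
We define $\ff(d)\in\ZZ^{n}$ by
\begin{equation}
\ff(d)_{i}=d_{i}+M_{i-1}-M_{i+1}. \label{eq.f}
\end{equation}
\end{definition}

The walk is determined by $d$ up to an additive constant, which cancels in
(\ref{eq.f}). Moreover, $S_{i+n}=S_{i}+|d|$ and hence
\begin{equation}
M_{i+n}=M_{i}+|d|. \label{eq.M}
\end{equation}
So the right hand side of (\ref{eq.f}) is $n$-periodic, and (\ref{eq.f}) holds
for all $i\in\ZZ$. It says that
\[
S_{i}^{\prime}:=S_{i}-M_{i}-M_{i+1}
\]
is a walk with steps $\ff(d)$.

\begin{example}
\label{exa.f}For $d=(-1,1,-1)$, we can take
$(S_{0},\ldots,S_{6})=(0,-1,0,-1,-2,-1,-2)$. Then
$(M_{0},\ldots,M_{4})=(-1,-1,-2,-2,-2)$ and $\ff(d)=(0,2,-1)$.
\end{example}

\begin{theorem}
\label{thm.f}Let $d\in\ZZ^{n}$ and $e=\ff(d)$. Then:

\begin{enumerate}
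\item[\textbf{(a)}] $\ff(e)=d$.

\item[\textbf{(b)}] $e_{i}^{-}+e_{i+1}^{+}=d_{i}^{-}+d_{i+1}^{+}$ for all
$i\in\ZZ$.

\item[\textbf{(c)}] $|e^{+}|=|d^{-}|$ and $|e^{-}|=|d^{+}|$.
\end{enumerate}
\end{theorem}

All three parts come from one formula for the minima of the walk $S^{\prime}$.

\begin{lemma}
\label{lem.min}For all integers $i\leq j$, we have
$S^{\prime}[i,j]=S[i,j]-M_{i}-M_{j+1}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.min}.]
In the field $\QQ((t))$ of Laurent series, put
\[
s_{k}=t^{S_{k}},\qquad w_{k}=s_{k}+s_{k+1}+\cdots+s_{k+n-1},\qquad
\zeta=t^{|d|}.
\]
Then $w_{k+1}-w_{k}=s_{k+n}-s_{k}=(\zeta-1)s_{k}$. It follows that
\begin{equation}
\sum_{k=i}^{j}\frac{s_{k}}{w_{k}w_{k+1}}
=\frac{s_{i}+s_{i+1}+\cdots+s_{j}}{w_{i}w_{j+1}}. \label{eq.tel}
\end{equation}
Indeed, if $\zeta=1$, then all the $w_{k}$ are equal. If $\zeta\neq1$, then
after multiplication by $\zeta-1$, both sides telescope to
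$1/w_{i}-1/w_{j+1}$.

Let $\ord g$ be the lowest exponent occurring in a nonzero series $g$. All the
series in (\ref{eq.tel}) have positive lowest coefficients, so the order of each
sum is the minimum of the orders of its terms. In particular,
$\ord w_{k}=M_{k}$, and the $k$-th term on the left has order $S_{k}^{\prime}$.
Thus the left hand side of (\ref{eq.tel}) has order $S^{\prime}[i,j]$, while the
right hand side has order $S[i,j]-M_{i}-M_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.f}.]
\textbf{(a)} By Lemma \ref{lem.min} and (\ref{eq.M}), we have
\[
M_{i}^{\prime}:=S^{\prime}[i,i+n-1]=-M_{i+n}=-M_{i}-|d|.
\]
Hence
$\ff(e)_{i}=e_{i}+M_{i-1}^{\prime}-M_{i+1}^{\prime}=e_{i}-M_{i-1}+M_{i+1}=d_{i}$.

\textbf{(b)} We have $d_{i}^{+}=S_{i}-S[i-1,i]$ and
$d_{i}^{-}=S_{i-1}-S[i-1,i]$, and likewise for $e$ and $S^{\prime}$. Lemma
\ref{lem.min} gives $S^{\prime}[i-1,i]=S[i-1,i]-M_{i-1}-M_{i+1}$. Therefore,
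\begin{equation}
e_{i}^{+}=d_{i}^{+}-(M_{i}-M_{i-1})\qquad\text{and}\qquad
e_{i}^{-}=d_{i}^{-}+(M_{i+1}-M_{i}). \label{eq.pm}
\end{equation}
The correction terms cancel in $e_{i}^{-}+e_{i+1}^{+}$.

\textbf{(c)} Summing (\ref{eq.pm}) over $i=1,\ldots,n$ and using (\ref{eq.M}),
we get $|e^{+}|=|d^{+}|-|d|=|d^{-}|$ and $|e^{-}|=|d^{-}|+|d|=|d^{+}|$.
\end{proof}

\section{\label{sect.pf}Proof of the main theorem}

Let $a,b,\mu,\alpha,\beta,\varphi$ be as in Theorem \ref{thm.main}.

\subsection{Counting tableaux of shape $\alpha$}

\begin{proposition}
\label{prop.count}For every $d\in\ZZ^{n}$, the coefficient
$c_{\alpha,\mu}^{\mu+d+a}$ is the number of $z\in\NN^{n}$ that satisfy
\begin{equation}
\begin{aligned}
z_{1}&=0,\\
z_{i+1}&\leq\mu_{i}-\mu_{i+1}-(d_{i}^{-}+d_{i+1}^{+})\qquad(1\leq i<n),\\
|z|&=a-|d^{-}|=b-|d^{+}|.
\end{aligned}
\label{eq.sys}
\end{equation}
(The last line consists of two equations; if $a-|d^{-}|\neq b-|d^{+}|$, then
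there are no solutions.)
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.count}.]
The shape $\alpha$ consists of $a$ columns of height $n-1$, followed by $b$
single boxes. Let $C_{k}$ be the column that contains all of $1,\ldots,n$ except
$k$. In a tableau, $C_{k}$ can stand directly to the left of $C_{l}$ if and only
if $k\geq l$, and it can stand directly to the left of a single box containing
$l$ unless $k=l=1$. So a tableau $T$ of shape $\alpha$, read \emph{from right to
left}, consists of
\begin{itemize}
\item $p_{n}$ boxes containing $n$, then $p_{n-1}$ boxes containing $n-1$, and
so on, down to $p_{1}$ boxes containing $1$, followed by

\item $q_{1}$ copies of $C_{1}$, then $q_{2}$ copies of $C_{2}$, and so on, up
to $q_{n}$ copies of $C_{n}$,
\end{itemize}
where $p,q\in\NN^{n}$ are subject only to
\begin{equation}
\min\{p_{1},q_{1}\}=0,\qquad|q|=a,\qquad|p|=b. \label{eq.pq}
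\end{equation}
We have $\wt T=p-q+a$. By Theorem \ref{thm.lr}, we must therefore count the
$\mu$-dominant $T$ with $p-q=d$.

Start with $\mu$ and add the weights of the columns of $T$ one at a time, from
right to left. For $1\leq i<n$, the $i$-th entry minus the $(i+1)$-st entry
starts at $\mu_{i}-\mu_{i+1}$, falls by $p_{i+1}$, rises by $p_{i}$, falls by
$q_{i}$, and finally rises by $q_{i+1}$. Its lowest value is thus
$\mu_{i}-\mu_{i+1}-p_{i+1}+\min\{0,p_{i}-q_{i}\}$. Hence a tableau with $p-q=d$
is $\mu$-dominant if and only if
\begin{equation}
p_{i+1}\leq\mu_{i}-\mu_{i+1}-d_{i}^{-}\qquad(1\leq i<n). \label{eq.dom}
\end{equation}

The pairs $p,q\in\NN^{n}$ with $p-q=d$ are parametrized by $z\in\NN^{n}$ via
$p=d^{+}+z$ and $q=d^{-}+z$, so that $z_{i}=\min\{p_{i},q_{i}\}$. This
substitution turns (\ref{eq.pq}) and (\ref{eq.dom}) into (\ref{eq.sys}).
\end{proof}

\begin{example}
\label{exa.count}In Example \ref{exa.main}, we have $\omega=\mu+d+a$ with
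$d=(-1,1,-1)$. The system (\ref{eq.sys}) reads $z_{1}=0$, $z_{2}\leq1$,
$z_{3}\leq3$, $|z|=1$, and has two solutions. Exchanging $a$ with $b$ and
replacing $d$ by $\ff(d)=(0,2,-1)$ produces the same system again.
\end{example}

\subsection{The map $\varphi$ in terms of $\ff$}

\begin{lemma}
\label{lem.phi}For every $d\in\ZZ^{n}$, we have
$\varphi(\mu+d+a)=\mu+\ff(d)+b$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.phi}.]
Let $S$ be a walk with steps $d$. For $\omega=\mu+d+a$, we have $\nu=\mu+d$, so
the $k$-th term of the minimum that defines $\tau_{j}$ is
$|\mu|-\mu_{j}+S_{j+k}-S_{j}$. Hence
\[
\mu_{j}+\tau_{j}=|\mu|+M_{j}-S_{j}\qquad\text{and}\qquad
\nu_{j}+\tau_{j}=|\mu|+M_{j}-S_{j-1}.
\]
Thus $\eta_{i}=\mu_{i}+(M_{i-1}-S_{i-1})-(M_{i+1}-S_{i})=\mu_{i}+\ff(d)_{i}$.
\end{proof}

\subsection{The finale}

\begin{proof}[Proof of Theorem \ref{thm.main}.]
\textbf{(a)} By Lemma \ref{lem.phi}, the map $\varphi$ is the composition of a
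translation, the map $\ff$ and another translation. By Theorem \ref{thm.f}
\textbf{(a)}, the map $\ff$ is bijective.

\textbf{(b)} Write $\omega=\mu+d+a$ and $e=\ff(d)$, so that
$\varphi(\omega)=\mu+e+b$. By Proposition \ref{prop.count}, the coefficient
$c_{\alpha,\mu}^{\omega}$ counts the solutions of (\ref{eq.sys}). By the same
proposition with $a$ and $b$ exchanged, $c_{\beta,\mu}^{\varphi(\omega)}$ counts
the $z\in\NN^{n}$ that satisfy
\begin{align*}
z_{1}&=0,\\
z_{i+1}&\leq\mu_{i}-\mu_{i+1}-(e_{i}^{-}+e_{i+1}^{+})\qquad(1\leq i<n),\\
|z|&=b-|e^{-}|=a-|e^{+}|.
\end{align*}
By Theorem \ref{thm.f} \textbf{(b)} and \textbf{(c)}, this is the system
(\ref{eq.sys}).
\end{proof}

\section{\label{sect.fin}Final remarks}

The proof is complete; nothing in this section is needed for it.

\subsection{\label{subsect.bir}Aside: The birational involution}

The telescoping sum also yields the semifield version of Theorem \ref{thm.f},
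which is \cite[Theorem 3.11]{Grinbe21}. Let $\KK$ be a semifield and
$u,x\in\KK^{n}$. Grinberg's map $\ff_{u}$ sends $x$ to the tuple $y$ given by
\[
y_{i}=u_{i}\,\frac{u_{i-1}t_{i-1}}{x_{i+1}t_{i+1}},\qquad\text{where }\
t_{j}=\sum_{k=0}^{n-1}x_{j+1}\cdots x_{j+k}\,u_{j+k+1}\cdots u_{j+n-1}.
\]
Choose $s_{i}\in\KK$ for $i\in\ZZ$ with $s_{i}/s_{i-1}=x_{i}/u_{i}$. Then
$s_{i+n}=\zeta s_{i}$ for $\zeta=\prod_{k=1}^{n}(x_{k}/u_{k})$. Put
$w_{i}=s_{i}+\cdots+s_{i+n-1}$ and $s_{i}^{\prime}=s_{i}/(w_{i}w_{i+1})$. Then
$u_{j}t_{j}=u_{1}\cdots u_{n}\,w_{j}/s_{j}$, and so
$y_{i}/u_{i}=s_{i}^{\prime}/s_{i-1}^{\prime}$.

Our proof of (\ref{eq.tel}) is valid when $s_{1},\ldots,s_{n},\zeta$ are
indeterminates. With denominators cleared, (\ref{eq.tel}) equates two Laurent
polynomials with coefficients in $\NN$, so it holds in $\KK$ as well. The proof
of Theorem \ref{thm.f}, with $\min,+,-$ read as $+,\cdot,/$, now shows that
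$\ff_{u}$ is an involution, that it preserves each
$(u_{i}+x_{i})(1/u_{i+1}+1/x_{i+1})$, and that
\[
\prod_{i=1}^{n}\frac{u_{i}+y_{i}}{y_{i}}=\prod_{i=1}^{n}\frac{u_{i}+x_{i}}{u_{i}},
\qquad
\prod_{i=1}^{n}\frac{u_{i}+y_{i}}{u_{i}}=\prod_{i=1}^{n}\frac{u_{i}+x_{i}}{x_{i}}.
\]
Dividing the second equality by the first gives
$\prod_{i}x_{i}y_{i}=\prod_{i}u_{i}^{2}$.

Over a field and for generic $u$ and $x$, these coordinates also explain the
invariants. Up to the common factor $\zeta-1$, the $s_{i}$ are the successive
differences of the points $w_{i}$, and the $s_{i}^{\prime}$ are those of the
points $-1/w_{i}$. So the involution is induced by the M\"obius transformation
$w\mapsto-1/w$, and the quantity $d_{i}^{-}+d_{i+1}^{+}$ lifts to a cross-ratio:
\[
\frac{s_{i-1}}{s_{i-1}+s_{i}}\cdot\frac{s_{i+1}}{s_{i}+s_{i+1}}
=\frac{(w_{i}-w_{i-1})(w_{i+2}-w_{i+1})}{(w_{i+1}-w_{i-1})(w_{i+2}-w_{i})}.
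\]

\subsection{\label{subsect.earlier}Relation to earlier work}

Theorem \ref{thm.f} is due to Grinberg: up to translation by $\mu$, it is the
tropical case of \cite[Theorem 3.11]{Grinbe21}. In the coordinates of Section
\ref{subsect.bir}, the identity (\ref{eq.tel}) is equivalent to
\cite[Lemma 3.12 (i)]{Grinbe21}, which is obtained there from the preceding
parts of that lemma by two inductions. The simplification here is that in these
coordinates the identity telescopes, and that it alone implies the whole
theorem.

Proposition \ref{prop.count} replaces the difference formula of
\cite[\S 4.4]{Grinbe21}, which is governed by the same upper bounds. The
description of the long columns by their missing entries is mentioned in a
footnote to \cite[\S 5.3]{Grinbe21}, where it serves to compute $s_{\alpha}$; we
insert it directly into the Littlewood--Richardson rule instead. Grinberg quotes
the Pieri rule and the bialternant formula rather than this rule. The latter
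formula and Theorem \ref{thm.lr} are both corollaries of the one short argument
in \cite{Stembr02}.

The involution has several known relatives. Its connection with the birational
$R$-matrix of \cite[\S 6]{LamPyl12} is shown in \cite[\S 5.4]{Grinbe21}. The
passage from $S$ to $S^{\prime}$ is a periodic variant of Pitman's transform
\cite{Pitman75}. Periodic Pitman transforms were introduced by Corwin, Gu and
Sorensen \cite{CoGuSo24}, and their involutivity is proved there and in
\cite[Theorem 1.1]{EKLMSWXZ25}. Finally, the map $w\mapsto-1/w$ exchanges the two
fixed points of the monodromy $w\mapsto\zeta w$ of the sequence $(w_{i})$. Such an
exchange is familiar as the Weyl group action at a puncture on framed local
systems \cite{FocGon06,GonShe18}.

\end{document}
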